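\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\centerline{\bf Dilations and Chern classes of automorphic vector bundles}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{}
Let $\mathbf G$ be a connected semisimple algebraic group over $\mathbb Q$, let $G$ be the
identity component of $\mathbf G(\mathbb R)$, and let $K\subset G$ be a maximal compact
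subgroup. Assume that $D=G/K$ is Hermitian. A torsion-free arithmetic group
$\Gamma\subset G$ and a complex representation $\lambda:K\to GL(V)$ give a complex manifold
$X=\Gamma\backslash D$ and an automorphic vector bundle $E'=(\Gamma\backslash G)\times_KV$
on it. The tangent bundle is an example. For compact $X$, Hirzebruch found that the Chern
numbers are proportional to those of the compact dual $\check D$. Mumford \cite{Mumford}
carried this over to noncompact $X$, with $\Gamma$ neat, by extending $E'$ to a bundle
$\overline E'_\Sigma$ on a smooth toroidal compactification $\Xb_\Sigma$.

The Baily-Borel compactification $\Xb$ involves no choice of $\Sigma$, but it is usually
singular and $E'$ need not extend over it. Goresky and Pardon discovered that the Chern
classes extend all the same (\cite{GP} 11.6, 11.7, 13.2). This paper gives a short proof of
their theorem. A form on $X$ is called \emph{$\pi$-fiber} if, near each boundary stratum,
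it is pulled back from that stratum by the canonical projection (\S\ref{sec-forms}).

\subsection*{Theorem}
{\it The bundle $E'$ has connections whose Chern forms are $\pi$-fiber forms and represent
canonical lifts $\bar c^i(E')\in H^{2i}(\Xb;\C)$ of the Chern classes $c^i(E')$. If
$\Gamma$ is neat, then for every toroidal resolution $\tau:\Xb_\Sigma\to\Xb$,
\[ \tau^*\bar c^i(E')=c^i(\overline E'_\Sigma)\in H^{2i}(\Xb_\Sigma;\C), \]
and on the compactification of a boundary stratum, $\bar c^i(E')$ restricts to the
corresponding class of that stratum.}

\medskip\noindent
These assertions are Theorems \ref{thm-lift}, \ref{thm-toroidal} and \ref{thm-strata}.
Since $\tau$ has degree one, the Chern numbers formed from the $\bar c^i$ are Mumford's,
and so they obey the proportionality theorem.

\subsection{}
The difficulty arises where several boundary strata meet. In \cite{GP} a connection is
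built by induction on the strata, from control data, a nested family of partitions of
unity, and iterated parabolic induction. Its curvature is expanded over chains of strata,
and the unwanted terms are shown to be nilpotent and to commute with the main term.

The closest earlier work, and the simplest proof known to us, is that of Looijenga
\cite{Looijenga}. He patches local flat connections with a single partition of unity
that factors through the projections. He obtains independence of choices from the fact that
the allowed connections form an affine space. We take over both ideas. His argument requires
a flat relative connection along each projection, with locally constant holonomy. It also
requires that, for every chain of strata, the differences of these relative connections span
a space of nilpotent forms. These structures must then be constructed and verified for
automorphic bundles.

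The proof below dispenses with that step. Connections attached to different strata are never
compared, no curvature is computed, and neither chains of strata nor nilpotence occur.

\subsection{}
The argument rests on two observations. First, every point $y$ in the closure of $D$ in
$\check D$ determines a big cell of $\check D$ containing $D$, and hence a flat connection
$\nabla^y$. The construction is equivariant, so $\nabla^y$ is preserved by every element
of $G$ that fixes $y$.

Second, Siegel coordinates at a boundary component $F$ place $D$ inside
$D_F=F\times\C^a\times\C^b$. The dilations $(x,w,u)\mapsto(x,tw,t^2u)$ belong to $G$, and
they fix every point in the closure of $F$. If the $\nabla^y$ are patched together, then
near $F$ only points $y$ in that closure contribute. The patched connection therefore
agrees near $F$ with a dilation invariant connection defined on all of $D_F$. Letting
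$t\to0$, which is the direction \emph{away} from the boundary, shows that its Chern forms
are pulled back from $F$.

\subsection{}
For example, let $D$ be the Siegel upper half space and let the Hodge bundle have its usual
frame. For $y\in D$ one finds $\nabla^y=d+(Z-\bar y)^{-1}dZ$. Write
$Z=\left(\begin{smallmatrix}Z_0&Z_1\\ {}^tZ_1&Z_2\end{smallmatrix}\right)$, take
$y=\mathrm{diag}(y_0,irI)$, and let $r\to\infty$. The connection matrix tends to
\[ \begin{pmatrix}(Z_0-\bar y_0)^{-1}dZ_0&(Z_0-\bar y_0)^{-1}dZ_1\\0&0\end{pmatrix}. \]
This is regular for all $Z_1$ and $Z_2$. Substituting $tZ_1$ and $t^2Z_2$ only conjugates
it by the constant matrix $\mathrm{diag}(I,tI)$.

\subsection{}
Besides textbook sheaf theory and Chern-Weil theory, we quote only the classical
descriptions of the objects in the theorem: Siegel coordinates (\S\ref{subsec-Siegel}),
the Satake topology (\S\ref{subsec-Satake}), and toroidal charts with Mumford's extension
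(\S\ref{subsec-charts}). These are also inputs to \cite{GP}. Results of \cite{GP} are used
only in \S\ref{subsec-compare}, to check that the classes constructed here are the same as
theirs.

The trivializations behind the $\nabla^y$ are not new. They correspond to Satake's kernel
function (\cite{Satake} II \S5) and, at boundary points, to Harris's canonical automorphy
factors \cite{Harris}. The de Rham theorem for $\pi$-fiber forms is due to Verona
\cite{Verona}. We prove what we need of both.

In \S\ref{sec-dual} the same method shows that the lifts vanish for flat automorphic
bundles, as expected in \cite{GP} \S1.6, and that they generate a copy of
$H^*(\check D;\C)$. Related results hold in $\ell$-adic cohomology (Esnault and Harris
\cite{EH}), in characteristic $p$ (van der Geer and Looijenga \cite{GL}), and on the
reductive Borel-Serre compactification (Nair \cite{Nair}).

\section{Hermitian Symmetric Spaces}\label{sec-hermitian}

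\subsection{}
Let $x_0\in D$ be the point fixed by $K$. Write
$\mathfrak g(\C)=\p^+\oplus\mathfrak k(\C)\oplus\p^-$ and $P^\pm=\exp\p^\pm$ as usual, so
that $\check D=\mathbf G(\C)/\mathbf K(\C)P^-$. Complex conjugation $g\mapsto\bar g$ with
respect to $G$ preserves $\mathbf K(\C)$ and interchanges $P^+$ and $P^-$. The group $P^+$
acts simply transitively on the dense open set $P^+x_0\subset\check D$, and this set
contains $D$ (the Harish-Chandra embedding).

Extend $\lambda$ holomorphically to $\mathbf K(\C)$ and trivially over $P^-$. This defines
a holomorphic $\mathbf G(\C)$-homogeneous bundle $\check E\to\check D$, with
$E'=\Gamma\backslash(\check E|D)$.

The boundary components of $D$ are subsets of its closure $\cl D$ in $\check D$. We count
$D$ itself as a rational boundary component, and write $F'\le F$ when $F'\subset\cl F$.

\subsection{Siegel coordinates}\label{subsec-Siegel}
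We recall the realization of $D$ as a Siegel domain of the third kind (\cite{WK};
\cite{Satake} III; \cite{AMRT} III \S\S3--4). A boundary component $F$ determines an element
$e\in\p^+$, zero if $F=D$, such that $e$, $h=[e,\bar e]$, $\bar e$ satisfy the standard
relations of $\mathfrak{sl}_2$. One has $\p^+=\p_0\oplus\p_1\oplus\p_2$, where
$\mathrm{ad}\,h$ acts on $\p_k$ by $k$. The Cayley element and the \emph{dilations} of $F$
are
\[ c=\exp\tfrac{\pi}{4}(e-\bar e),\qquad
   a_t=\exp\bigl((\log t)(e+\bar e)\bigr)\in G\quad(t>0). \]
With $t^h=\exp((\log t)h)\in\mathbf K(\C)$, a calculation in $SL_2$ gives
\begin{equation}\label{eqn-sl2}
\bar c=c^{-1},\qquad a_t=c^{-1}t^hc=c\,t^{-h}c^{-1}.
\end{equation}
Let $G_h\subset G$ be generated by the elements $\exp(\xi+\bar\xi)$ with $\xi\in\p_0$. It
commutes with $c$ and $a_t$. Let $Z_F$ be the center of the unipotent radical of the
normalizer of $F$, and set $D_F=Z_F(\C)D\subset\check D$. The facts we need are these.
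\begin{enumerate}
\item[(S1)] $F=cG_hx_0$, and $G_hx_0$ is a bounded symmetric domain in
$\exp(\p_0)x_0\cong\p_0$. By means of $c$ we regard $F$ as a domain in $\p_0$.
\item[(S2)] $Z_F(\C)=c^{-1}\exp(\p_2)c$.
\item[(S3)] The chart $\xi\mapsto c^{-1}\exp(\xi)x_0$ identifies $F\times\p_1\times\p_2$
with $D_F$. The first coordinate is the canonical projection $\pi_F:D_F\to F$, which
satisfies $g\pi_F=\pi_{gF}g$ for $g\in G$.
\end{enumerate}
The two expressions for $a_t$ in (\ref{eqn-sl2}) show, respectively, that
\[ a_t(x,w,u)=(x,tw,t^2u)\quad\text{on }D_F, \]
and that $a_t$ fixes every point of $F\subset\check D$. By continuity \emph{$a_t$ fixes
every point of $\cl F$}. Let $s:F\to D_F$ be the zero section, $s(x)=(x,0,0)$.

\begin{lem}\label{lem-dilation}
If a smooth differential form $\omega$ on $D_F$ is invariant under all the $a_t$, then
$\omega=\pi_F^*s^*\omega$.
\end{lem}

\subsection{Proof}
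The formula for $a_t$ on $D_F$ is smooth in $t\in\mathbb R$, and at $t=0$ it gives
$s\pi_F$. Let $t\to0$ in the equation $\omega=a_t^*\omega$. \qed

\section{Flat Connections}\label{sec-flat}

\subsection{}
For a point $y=gx_0$ of $\check D$, with $g\in\mathbf G(\C)$, set
\[ N_y=\bar gP^+\bar g^{-1},\qquad \Omega_y=\bar gP^+x_0 . \]
Thus $N_y$ is the complex conjugate of the unipotent radical of the stabilizer of $y$, and
$\Omega_y$ is its unique open orbit in $\check D$. Both depend only on $y$. Since $N_y$
acts simply transitively on $\Omega_y$, the bundle $\check E|\Omega_y$ has an
$N_y$-invariant holomorphic frame, unique up to a constant matrix. Let $\nabla^y$ be the
flat connection on $\check E|\Omega_y$ for which this frame is parallel. By construction,
\begin{equation}\label{eqn-equivariant}
\text{each } g\in G \text{ carries } (\Omega_y,\nabla^y) \text{ to } (\Omega_{gy},\nabla^{gy}).
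\end{equation}

\begin{lem}\label{lem-flat}
Let $F$ be a boundary component and let $y\in\cl F$. Then $\nabla^y$ is defined on all of
$D_F$, it is invariant under the dilations of $F$, and its parallel frames are
$Z_F(\C)$-invariant.
\end{lem}

\subsection{Proof}
We first show that $D\subset\Omega_y$ for every $y\in\cl D$. For $y\in D$ this follows from
$D\subset P^+x_0$ and (\ref{eqn-equivariant}). In general, the exterior product of the
vector fields given by a basis of $\mathrm{Lie}(N_y)$ is a holomorphic section $\delta_y$
of $\det T\check D$, which is nonzero exactly on the open orbit $\Omega_y$. Choose points
$y_k\in D$ tending to $y$, and bases converging to the chosen one. Then
$\delta_{y_k}\to\delta_y$ uniformly, and no $\delta_{y_k}$ has a zero in $D$. By Hurwitz's
theorem, $\delta_y$ either has no zero in $D$ or vanishes identically there. The second
case is impossible because $\Omega_y$ is dense.

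Next, $N_{cx_0}=c^{-1}P^+c$ by (\ref{eqn-sl2}), and this contains $Z_F(\C)$ by (S2). The
group $G_h$ is transitive on $F$ and normalizes $Z_F$, so $Z_F(\C)\subset N_y$ for all
$y\in F$. Since $\mathrm{Lie}(N_y)$ varies continuously, the same holds for all
$y\in\cl F$. This proves the assertion about frames, and it gives
$D_F=Z_F(\C)D\subset\Omega_y$. Finally $a_ty=y$, so $a_t$ preserves $\nabla^y$ by
(\ref{eqn-equivariant}). \qed

\section{Differential Forms on the Baily-Borel Compactification}\label{sec-forms}

\subsection{}\label{subsec-Satake}
From now on all boundary components are rational. Let $D^*$ be their union, with the
Satake topology, and let $q:D^*\to\Xb=\Gamma\backslash D^*$ be the quotient map. Write
$\Gamma_y$ and $\Gamma_F$ for the stabilizers of a point and of a component. We use the
following standard properties (\cite{BB} \S\S1, 4; \cite{AMRT} III).
\begin{enumerate}
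\item[(B1)] $D$ is open and dense in $D^*$, and $\Xb$ is compact and Hausdorff. The group
$\Gamma_F$ acts on $F$ through a properly discontinuous group. There are finitely many
strata $q(F)=\Gamma_F\backslash F$, and the closure of each is obtained by adding strata of
smaller dimension.
\item[(B2)] The star $\St(F)=\bigcup_{F'\ge F}F'$ is open in $D^*$. The map $\pi_F|D$
extends to a continuous retraction $\pi_F:\St(F)\to F$. For $F'\ge F$, its restriction to
$F'$ is the canonical projection of $F'$ to $F$, and $\pi_F\pi_{F'}=\pi_F$ on $D$.
\item[(B3)] Each $y\in F$ has a basis of open neighborhoods $W\subset\St(F)$ such that
$\gamma W=W$ for $\gamma\in\Gamma_y$ and $\gamma W\cap W=\emptyset$ for all other
$\gamma\in\Gamma$. We call these neighborhoods \emph{good}.
\end{enumerate}
We identify objects on $X$ with their pullbacks to $D$. Two objects on $D$ agree
\emph{near} $y\in D^*$ if they agree on $W\cap D$ for some neighborhood $W$ of $y$. A
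smooth form on a stratum $Y=q(F)$ means a $\Gamma_F$-invariant smooth form on $F$, and
$\A^p_Y$ is the sheaf of such $p$-forms. All forms have complex coefficients.

\begin{defn}
Let $U\subset\Xb$ be open. A smooth $p$-form $\omega$ on $U\cap X$ is a \emph{$\pi$-fiber
form} on $U$ if, for every $F$ and every $y\in F\cap q^{-1}(U)$, there is a smooth form
$\eta$ on $F$ with $\omega=\pi_F^*\eta$ near $y$. These forms make up a complex of sheaves
$\A^\bullet_\pi$ on $\Xb$, whose restriction to $X$ is the de Rham complex.
\end{defn}

\begin{lem}\label{lem-deRham}
The restriction of the sheaf $\A^p_\pi$ to a stratum $Y$ is isomorphic to $\A^p_Y$, and
$\A^\bullet_\pi$ is a resolution of the constant sheaf $\C$ by soft sheaves.
\end{lem}

\subsection{Proof}
Let $y\in F$ and $Y=q(F)$. If $\pi_F^*\eta=0$ on $W\cap D$, with $W$ open, then $\eta$
vanishes on $\pi_F(W\cap D)$, whose closure contains $W\cap F$ by (B1) and (B2).
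Conversely, if the germ of $\eta$ at $y$ is zero, then $\pi_F^*\eta=0$ near $y$ by
continuity of $\pi_F$. So the germs of $\omega$ and $\eta$ determine each other. The germs
of the forms $\eta$ therefore glue to a $\Gamma_F$-invariant form $\omega_Y$, and
$\omega\mapsto\omega_Y$ is an injection $\A^p_\pi|Y\to\A^p_Y$ which commutes with $d$.

Any germ of $\A^p_Y$ at $q(y)$ is represented by a $\Gamma_y$-invariant form $\eta$ on $F$.
If $W$ is a good neighborhood of $y$, then $\pi_F^*\eta$ descends from $W\cap D$ to
$q(W)\cap X$. It is a $\pi$-fiber form on $q(W)$, because
$\pi_F^*\eta=\pi_{F'}^*(\pi_F|F')^*\eta$ for every $F'\ge F$. This proves the first
assertion. The Poincar\'e lemma on $F$, averaged over the finite group through which
$\Gamma_y$ acts, now shows that $\A^\bullet_\pi$ resolves $\C$.

Let $U\subset\Xb$ be open. For each stratum $Y$ we have $H^1_c(U\cap Y;\A^p_\pi)=0$,
since $\A^p_Y$ is fine. Adding one stratum at a time, the exact sequence for cohomology
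with compact supports gives $H^1_c(U;\A^p_\pi)=0$. Hence every section over the closed set
$\Xb-U$ extends to $\Xb$, which is to say that $\A^p_\pi$ is soft. \qed

\subsection{}\label{subsec-soft}
Consequently the global $\pi$-fiber forms compute $H^*(\Xb;\C)$. Moreover, for any finite
open cover $\{U_j\}$ of $\Xb$ we can write $1=\sum_j\phi_j$ with $\phi_j\in\A^0_\pi(\Xb)$
and $\supp\phi_j\subset U_j$. Both statements are general properties of soft sheaves
(\cite{Godement} II \S\S3.6, 4.7). We will not need the $\phi_j$ to be nonnegative.

\section{Admissible Connections}\label{sec-admissible}

\begin{defn}
A connection on $E'$ is \emph{admissible} if, for every $F$ and every $y\in F$, it agrees
near $y$ with a smooth connection on $\check E|D_F$ that is invariant under the dilations
of $F$.
\end{defn}

We write $\sigma^i(\nabla)$ for the $i$-th Chern form of a connection $\nabla$.

\begin{thm}\label{thm-lift}
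Admissible connections exist. If $\nabla$ is admissible, then $\sigma^i(\nabla)$ is a closed
$\pi$-fiber form. Its class
\[ \bar c^i(E')=[\sigma^i(\nabla)]\in H^{2i}(\Xb;\C) \]
is independent of $\nabla$ and restricts to $c^i(E')$ on $X$.
\end{thm}

\subsection{Proof}\label{subsec-patch}
By compactness there are finitely many points $y_j\in F_j$, with good neighborhoods $W_j$,
such that the sets $U_j=q(W_j)$ cover $\Xb$. The connection $\nabla^{y_j}$ is defined on
$D$ by Lemma \ref{lem-flat}, and it is $\Gamma_{y_j}$-invariant by (\ref{eqn-equivariant}).
So it descends from $W_j\cap D$ to a connection $\nabla_j$ on $E'|(U_j\cap X)$. Take
$\phi_j$ as in \S\ref{subsec-soft} and define the \emph{patched connection}
\[ \nabla^{\sf p}=\sum_j\phi_j\nabla_j . \]

Fix $y\in F$. Only indices $j$ with $q(y)\in\supp\phi_j$ contribute near $y$. For each of
these, choose $\gamma_j\in\Gamma$ with $y\in\gamma_jW_j$, and put $z_j=\gamma_jy_j$. Then
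$\nabla_j=\nabla^{z_j}$ near $y$. Since $y\in\St(\gamma_jF_j)$ we have $\gamma_jF_j\le F$,
so $z_j\in\cl F$. Also $\phi_j=f_j\circ\pi_F$ near $y$ for some smooth function $f_j$ on
$F$. After replacing one $f_j$ by $1$ minus the sum of the others, we have, near $y$,
\begin{equation}\label{eqn-local}
\nabla^{\sf p}=\sum_j(f_j\circ\pi_F)\,\nabla^{z_j},\qquad
z_j\in\cl F,\qquad \sum_jf_j=1\text{ on }F.
\end{equation}
By Lemma \ref{lem-flat} and the identity $\pi_Fa_t=\pi_F$, this sum is a smooth, dilation
invariant connection on all of $D_F$. Thus $\nabla^{\sf p}$ is admissible.

Now let $\nabla$ be any admissible connection. Near $y\in F$, the closed form
$\sigma^i(\nabla)$ agrees with the Chern form of a dilation invariant connection on $D_F$.
That form is dilation invariant, so by Lemma \ref{lem-dilation} it is pulled back from $F$.
Hence $\sigma^i(\nabla)$ is a $\pi$-fiber form. On $X$ it represents $c^i(E')$.

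If $\nabla'$ is also admissible, then
$\sigma^i(\nabla')-\sigma^i(\nabla)=d\Psi(\nabla,\nabla')$, where the transgression form
$\Psi$ is given by a universal local formula in the two connections (\cite{KN} XII \S1).
The transgression form of two dilation invariant connections on $D_F$ is dilation invariant.
So $\Psi(\nabla,\nabla')$ is a $\pi$-fiber form, again by Lemma \ref{lem-dilation}, and the
two classes are equal. \qed

\subsection{Remarks}\label{subsec-general}
The dilations depend on the basepoint $x_0$. The connection $\nabla^{\sf p}$ does not, and
it is admissible for every basepoint. So $\bar c^i(E')$ depends on no choices at all.

We have not used the fact that $P^-$ acts trivially on $V$. Theorem \ref{thm-lift}
therefore holds for every holomorphic $\mathbf G(\C)$-homogeneous bundle on $\check D$.

\section{Toroidal Compactification}\label{sec-toroidal}

\subsection{}\label{subsec-charts}
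For the rest of the paper $\Gamma$ is neat. Let $\tau:\Xb_\Sigma\to\Xb$ be a toroidal
resolution. For a boundary component $F$, put $\Lambda=\Gamma\cap Z_F$ and let $T$ be the
torus $Z_F(\C)/\Lambda$. The cone decomposition $\Sigma$ gives a smooth torus embedding
$T\subset T_\Sigma$, and hence an inclusion
\[ \Lambda\backslash D_F=F\times\p_1\times T\ \subset\ M_F=F\times\p_1\times T_\Sigma . \]
We recall how $\Xb_\Sigma$ and $\tau$ are constructed (\cite{AMRT} III \S\S5--6), and how
$\overline E'_\Sigma$ is constructed (\cite{Mumford}, proof of Theorem 3.1).
\begin{enumerate}
\item[(T1)] Each point of $\Xb_\Sigma$ has a neighborhood that is identified, for some $F$,
with a neighborhood $B$ of a point $b=(y,w,u)\in M_F$, where $\tau(b)=q(y)$. The part lying
in $X$ is $B^\circ=B\cap(\Lambda\backslash D_F)$. It is contained in $\Lambda\backslash D$,
and on it the identification is induced by $q$. Given a good neighborhood $W$ of $y$, we
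have $B^\circ\subset\Lambda\backslash(W\cap D)$ once $B$ is small enough.
\item[(T2)] A $Z_F(\C)$-invariant holomorphic frame of $\check E|D_F$ induces a frame of
$E'$ on $B^\circ$, and this extends to a frame of $\overline E'_\Sigma$ on $B$.
\end{enumerate}
The choice of frame in (T2) is immaterial, since two such frames differ by an invertible
holomorphic matrix on $F\times\p_1$.

\begin{thm}\label{thm-toroidal}
The patched connection extends to a smooth connection on $\overline E'_\Sigma$, and
$\tau^*\bar c^i(E')=c^i(\overline E'_\Sigma)$ in $H^{2i}(\Xb_\Sigma;\C)$.
\end{thm}

\subsection{Proof}
In a chart $B$ as in (T1), the map $\pi_F$ extends smoothly as the first projection of
$M_F$. A $\pi$-fiber form defined near $\tau(b)$ equals $\pi_F^*\eta$ on $B^\circ$ for small
$B$, so it extends smoothly over $B$. The extension is unique because $B^\circ$ is dense.
We obtain a map $\tau^{-1}\A^\bullet_\pi\to\A^\bullet_{\Xb_\Sigma}$ of resolutions of $\C$.
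Hence extension of $\pi$-fiber forms induces $\tau^*$ on cohomology.

For small $B$, formula (\ref{eqn-local}) holds on $B^\circ$. By Lemma \ref{lem-flat} and
(T2), each $\nabla^{z_j}$ is the trivial connection in some frame of
$\overline E'_\Sigma|B$. The coefficients $f_j\circ\pi_F$ are smooth on $B$. So
$\nabla^{\sf p}$ extends to a smooth connection on $\overline E'_\Sigma$. The Chern forms of
this connection represent the classes $c^i(\overline E'_\Sigma)$, and they are the
extensions of the forms $\sigma^i(\nabla^{\sf p})$. \qed

\section{Boundary Strata}\label{sec-strata}

\subsection{}
Let $Y=q(F)$ be a stratum and let $\overline Y$ be its own Baily-Borel compactification.
The inclusion $F^*\subset D^*$ induces a map $\iota:\overline Y\to\Xb$ onto the closure of
$Y$. Let $E'_Y$ be an automorphic bundle on $Y$ obtained from the homogeneous bundle
$E_F=G_h\times_{K\cap G_h}V$ on $F$.

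\begin{thm}\label{thm-strata}
$\iota^*\bar c^i(E')=\bar c^i(E'_Y)$ in $H^{2i}(\overline Y;\C)$.
\end{thm}

\subsection{Proof}
If $F'\le F$ and $\omega=\pi_{F'}^*\eta$ on $W\cap D$, then
$\omega_Y=(\pi_{F'}|F)^*\eta$ on $W\cap F$, by (B2). So $\omega\mapsto\omega_Y$ takes
$\pi$-fiber forms on $\Xb$ to $\pi$-fiber forms on $\overline Y$. Being a map of resolutions
of $\C$, it induces $\iota^*$.

For $z\in\cl F$, let $\nabla^z_F$ be the connection of \S\ref{sec-flat} for the domain $F$
and the bundle $E_F$. The zero section $s$ is translation by $c^{-2}$, which commutes with
$G_h(\C)$, and $s^*\check E=E_F$. Write $z=gcx_0$ with $g\in G_h(\C)$. Then
$N_z=\bar gc^{-1}P^+c\bar g^{-1}$ contains $\bar g\exp(\p_0)\bar g^{-1}$, which is the group
used to define $\nabla^z_F$. Therefore $s^*\nabla^z=\nabla^z_F$.

On $D$ the patched connection is a sum $\sum_\alpha\phi_\alpha\nabla^{y_\alpha}$ over pairs
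$\alpha=(j,\gamma\Gamma_{y_j})$. Here $y_\alpha=\gamma y_j$, and $\phi_\alpha$ equals
$\phi_j$ on $\gamma W_j$ and zero elsewhere. The $\phi_\alpha$ extend to a locally finite
family of continuous functions on $D^*$, and $\phi_\alpha|F=0$ unless $y_\alpha\in\cl F$.
Set
\[ \nabla_F=\sum_{y_\alpha\in\cl F}(\phi_\alpha|F)\,\nabla_F^{y_\alpha}. \]
The group $\Gamma_F$ permutes the terms, so this is a connection on $E'_Y$. Near a point of
any $F'\le F$ it has the form (\ref{eqn-local}), with the same $f_j$ and $z_j$ as
$\nabla^{\sf p}$ has there. So it is admissible. Finally, (\ref{eqn-local}) and Lemma
\ref{lem-dilation} show that, locally on $F$,
\[ \sigma^i(\nabla^{\sf p})_Y=\sigma^i\Bigl(\sum_jf_j\,s^*\nabla^{z_j}\Bigr)
   =\sigma^i(\nabla_F). \qed \]

This completes the proof of the theorem stated in the introduction.

\subsection{Comparison with the original construction}\label{subsec-compare}
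The connection of \cite{GP} \S11.2 is admissible, so by Theorem \ref{thm-lift} the classes
$\bar c^i(E')$ are exactly those of Goresky and Pardon. Indeed, near a point of $F\ne D$
their connection is an affine combination of connections parabolically induced from
components $F'\le F$, with coefficients that factor through $\pi_F$. The connection induced
from $F'$ extends to $D_{F'}\supset D_F$ (\cite{GP} \S14). By \cite{GP} Proposition 12.2
and the equivariance of parabolic induction, it is invariant under the identity component
of the group fixing $F'$ pointwise. That component contains the dilations of $F$, because
$F'\subset\cl F$.

\section{Cohomology of the Compact Dual}\label{sec-dual}

\subsection{}
In \cite{GP} \S16 it is shown, for most classical domains, that an algebra generated by
lifted Chern classes maps onto $H^*(\check D;\C)$. The authors ask whether this surjection
has a natural splitting. The freedom to use any admissible connection gives the following
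answer, for all $D$.

\begin{thm}\label{thm-dual}
If $\lambda$ extends to a representation of $\mathbf G(\C)$, then $\bar c^i(E')=0$ for
$i>0$. There is an injective ring homomorphism $H^*(\check D;\C)\to H^*(\Xb;\C)$ which, for
every representation $\lambda$ of $K$, takes $c^i(\check E)$ to $\bar c^i(E')$.
\end{thm}

\subsection{Proof}
Suppose $V$ is a representation of $\mathbf G(\C)$. The trivial connection on the
homogeneous bundle $\check D\times V$ is $G$-invariant, hence admissible. So the lifted
classes of this bundle (\S\ref{subsec-general}) vanish in positive degrees. Filter $V$ by
$\mathbf K(\C)P^-$-stable subspaces so that $P^-$ acts trivially on the successive
quotients. This filters $\check D\times V$ by homogeneous subbundles, with associated graded
bundle $\check E$. Each $\nabla^y$ preserves the subbundles and induces $\nabla^y$ on
$\check E$. The patched connections on the two bundles, formed with the same $y_j$, $W_j$
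and $\phi_j$, therefore have the same Chern forms. This proves the first assertion.

The orbits of $N_y$ define a flat connection, over $\Omega_y$, on the principal
$\mathbf K(\C)$-bundle $\mathbf G(\C)/P^-\to\check D$. It induces $\nabla^y$ on every
associated bundle $\check E$. Patch these principal connections as in \S\ref{subsec-patch}.
By the argument given there, all characteristic forms of the result are $\pi$-fiber forms.
So the Chern-Weil construction gives a ring homomorphism
\[ \theta:H^*(BK;\C)\to H^*(\Xb;\C) \]
that takes the $i$-th Chern class of $\lambda$ to $\bar c^i(E')$.

Write $\check D=G_u/K$, with $G_u$ a compact form of $\mathbf G(\C)$. By Borel's theorem
\cite{Borel}, $H^*(\check D;\C)$ is the quotient of $H^*(BK;\C)$ by the ideal generated by
$H^{>0}(BG_u;\C)$. The latter space is spanned by the components of positive degree of the
Chern characters of representations of $G_u$, and $\theta$ kills these by the first
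assertion. So $\theta$ factors through $H^*(\check D;\C)$.

Let $n=\dim_\C D$. By Poincar\'e duality, a nonzero kernel would contain the top class
$c^n(T\check D)\ne0$. But Mumford's proportionality theorem (\cite{Mumford} Theorem 3.2)
says that the Chern numbers of $\overline E'_\Sigma$ are a fixed nonzero multiple of those
of $\check E$. Together with Theorem \ref{thm-toroidal}, this gives $\bar c^n(TX)\ne0$.
\qed

\end{document}
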